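\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}
\title[Gluing Frobenius bimodules]{A short proof of the gluing theorem for Frobenius bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pappacena's gluing theorem for right localizing Frobenius bimodules between noncommutative spaces, with no noetherian hypothesis. The bimodules to be glued must agree on the overlap together with their adjunctions. We show that this condition is necessary up to isomorphism, and that agreement of the functors alone is not enough. We also construct the continuous map attached to a right localizing bimodule, and show that the multiplicities accompanying it can be infinite.
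\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Vector bundles on a scheme can be built by patching, and one expects the same of any noncommutative substitute for them. Pappacena \cite{Pa} proposed to look for such a substitute among the Frobenius bimodules, that is, the pairs of functors between Grothendieck categories which are adjoint on both sides. His patching result is the gluing theorem \cite[Theorem 8.3]{Pa}. It is announced in the abstract of that paper and has its longest proof, and we take it as the main theorem.

We first recall the existing approaches. The proof in \cite{Pa}, which is the only one we know of, splits each injective module into three summands and each morphism between injectives into five. The functors and adjunctions are defined piece by piece and then extended along injective resolutions, with several verifications left to the reader. The gluing of categories, as opposed to bimodules, goes back to Gabriel \cite[p.~439]{Ga}. Lowen and Van den Bergh \cite[Section 2]{LV} treat it for the compatible localizations of Van Oystaeyen and Verschoren. Closest to this paper is the work of Ardakov and Schneider \cite[Section 4]{AS}, who recover a Grothendieck category from a cover of exactly the kind used in \cite{Pa}. Their argument goes through the structure of the join of two localizing subcategories and the derived functors of the section functors.

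Our approach is to describe a module by an ordinary diagram $A_1\to A_0\leftarrow A_2$ of its localizations. Functors, units and counits can be applied to such a diagram term by term, so there are no coherence conditions to check. The description itself (Lemma \ref{descent}) is a form of the theorem of Ardakov and Schneider, and its inverse is their fiber product. We prove it in two paragraphs instead of quoting it. The whole proof uses only the basic properties of localization, and no result of \cite{Pa}.

One point in the statement needs care. The hypothesis in \cite{Pa} is that two Frobenius bimodules have equal restrictions to an overlap. If this refers to the functors alone, the theorem is false (Example \ref{line}). We therefore read it as including the adjunctions, as the proof in \cite{Pa} tacitly does. Nothing is lost by this: up to isomorphism, the hypothesis so read holds \emph{whenever the conclusion does}.

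The paper is organized as follows. Section 2 collects the definitions. In section 3 we prove the gluing theorem (Theorem \ref{gluing}) for arbitrary spaces, which answers the question about noetherian hypotheses in \cite[Remark 8.6]{Pa}. Section 4 is not needed for this proof. It concerns the other central statement of \cite{Pa}, the description of the action on indecomposable injectives \cite[Theorem 5.9]{Pa}. We prove part of that statement and show that it is false as a whole.

\section{Spaces and bimodules}
\subsection{Weakly open subspaces}
A \emph{space} $X$ is a Grothendieck category $\Mod X$. Let $S$ be a localizing subcategory. An \emph{$S$-isomorphism} is a morphism whose kernel and cokernel lie in $S$. A module $A$ is \emph{$S$-closed} if $\Hom(-,A)$ inverts all $S$-isomorphisms. The \emph{weakly open subspace} $V$ defined by $S$ is the full subcategory $\Mod V\subseteq\Mod X$ of $S$-closed modules, which is equivalent to $\Mod X/S$ \cite{Sm}.

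A \emph{reflection into $V$} is a morphism $A\to B$, with $B\in\Mod V$, through which every morphism from $A$ to a $V$-module factors uniquely. We use the following standard facts \cite[Chapitre III]{Ga}.
\begin{enumerate}
\item[(a)] Every module $M$ has a reflection $M\to LM$ into $V$. The functor $L:\Mod X\to\Mod X$ is left exact and inverts exactly the $S$-isomorphisms. The reflections into $V$ are the $S$-isomorphisms with $S$-closed target.
\item[(b)] The $S$-closed modules are the kernels of morphisms between $S$-torsionfree injectives.
\item[(c)] If $E$ is injective, then $T(E)=\{M:\Hom(M,E)=0\}$ is localizing, and $E$ is $S$-torsionfree if and only if $S\subseteq T(E)$. The intersection of the $T(E)$ containing $S$ is $S$.
\end{enumerate}

We call $S$ \emph{stable} if it is closed under injective envelopes. In that case the $S$-torsion submodule of an injective $E$ equals its own injective envelope in $E$. Hence
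\begin{equation}\label{split}
E=E'\oplus E'',\qquad E'\text{ $S$-torsionfree},\quad E''\in S,\quad LE\cong E'.
\end{equation}

Subspaces $V_1,V_2$ defined by $S_1,S_2$ \emph{cover} $X$ if $S_1\cap S_2=0$. Their \emph{intersection} is defined by the smallest localizing subcategory containing $S_1$ and $S_2$. It is a weakly open subspace of each $V_i$.

\subsection{Frobenius bimodules}
A \emph{Frobenius $X,Y$-bimodule} $\M=(F,G)$ consists of functors $F:\Mod X\to\Mod Y$ and $G:\Mod Y\to\Mod X$ such that $G$ is both left and right adjoint to $F$. Both functors are then exact, and they preserve direct limits and injectives. Two bimodules are isomorphic if their functors $F$ are. We say that $\M$ is \emph{right localizing} if $FG(T)\subseteq T$ for every localizing subcategory $T$ of $\Mod Y$.

If $U\subseteq Y$ is defined by $T$, then $F^{-1}U\subseteq X$ is the subspace defined by $F^{-1}T=\{M:FM\in T\}$. The \emph{restriction} $\M|_U$ is the $F^{-1}U,U$-bimodule given by the functor that $F$ induces on the quotient categories.

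\begin{lemma}\label{restrict}
Let $\M=(F,G)$ be right localizing, and let $V=F^{-1}U$. Then $F$ sends $V$-modules to $U$-modules, and reflections into $V$ to reflections into $U$. The same holds for $G$, with $U$ and $V$ interchanged.
\end{lemma}

\begin{proof}
Put $S=F^{-1}T$, so that $F(S)\subseteq T$ and $G(T)\subseteq S$. By exactness, $F$ sends $S$-isomorphisms to $T$-isomorphisms, and $G$ does the reverse. If $A$ is $S$-closed, it follows that $\Hom(-,FA)\cong\Hom(G(-),A)$ inverts $T$-isomorphisms, so $FA$ is $T$-closed. Now apply (a). The argument for $G$ is symmetric.
\end{proof}

Thus $\M|_U$ is obtained by restricting $F$ and $G$ to the full subcategories $\Mod V$ and $\Mod U$. In particular, it inherits both adjunctions from $\M$.

\section{Gluing bimodules}
We begin with an example showing that the adjunctions cannot be ignored.

\begin{example}\label{line}
Let $k=\mathbb F_3$, let $X=Y=\mathbb P^1_k$ with their quasicoherent sheaves, and let $\pi:X\to Y$ be given by $w=z^2$. Let $U_1,U_2$ be the standard affine charts of $Y$, and put $V_i=\pi^{-1}U_i$. The localizing subcategories defining these charts are stable.

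Since $k[z]$ is a Frobenius algebra over $k[z^2]$, the pair $(\pi_*,\pi^*)$ restricts to a Frobenius $V_i,U_i$-bimodule $\M_i$ with faithful functors. It is right localizing because $\pi_*\pi^*N\cong N\oplus N$ on $U_i$. On the overlap, $\M_1$ and $\M_2$ are the same pair of functors.

Suppose that a right localizing Frobenius $X,Y$-bimodule $(F,G)$ had restrictions isomorphic to the $\M_i$. By Lemma \ref{restrict}, $\mathcal L=G\O_Y$ would be a line bundle and $\mathcal B=F\mathcal L$ a vector bundle of rank two. The two adjunctions give isomorphisms of groups
\[\Hom(\O_Y,\mathcal B)\cong\End(\mathcal L)\cong\Hom(\mathcal B,\O_Y).\]
As $\End(\mathcal L)=k$ is finite, this yields $h^0(\mathcal B)+h^0(\mathcal B^*)=2$. But $\mathcal B$ is a sum of two line bundles, and $h^0(\O(n))+h^0(\O(-n))\geq2$ for all $n$. So the same sum is at least $4$, a contradiction.\qed
\end{example}

\begin{notation}
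For the rest of this section, $X$ and $Y$ are arbitrary spaces, with covers $\{V_1,V_2\}$ and $\{U_1,U_2\}$ defined by stable localizing subcategories $S_1,S_2$ and $T_1,T_2$. We put $V_0=V_1\cap V_2$ and $U_0=U_1\cap U_2$, and let $S_0$ be the localizing subcategory defining $V_0$. For $i=0,1,2$, the reflection functors into $V_i$ and into $U_i$ are both written $L_i$.

For $i=1,2$, let $\M_i=(F_i,G_i)$ be a right localizing Frobenius $V_i,U_i$-bimodule with $F_i^{-1}U_0=V_0$. We write $\M_1|_{U_0}=\M_2|_{U_0}$ if, for some choice of the adjunctions of $\M_1$ and $\M_2$, the two restrictions have the same functors $(F_0,G_0)$ and the same units and counits.
\end{notation}

\begin{thm}\label{gluing}
Assume that $F_i$ and $G_i$ are faithful for $i=1,2$. If $\M_1|_{U_0}=\M_2|_{U_0}$, then there is a right localizing Frobenius $X,Y$-bimodule $\M=(F,G)$, with $F$ and $G$ faithful, such that $F^{-1}U_i=V_i$ and $\M|_{U_i}\cong\M_i$ for $i=1,2$.

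Conversely, if such an $\M$ exists, then $\M_1|_{U_0}=\M_2|_{U_0}$ holds once the $\M_i$ are replaced by suitable isomorphic bimodules.
\end{thm}

We need one lemma. Let $\D(X)$ be the category of diagrams
\[A=(A_1\longrightarrow A_0\longleftarrow A_2)\]
in which $A_i\in\Mod V_i$ and both arrows are reflections into $V_0$. Define $\D(Y)$ in the same way.

\begin{lemma}[cf.\ {\cite[Section 4]{AS}}]\label{descent}
The functor $R:\Mod X\to\D(X)$ given by $RM=(L_1M\to L_0M\leftarrow L_2M)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $A\in\D(X)$. We claim that $L_1$ inverts $A_2\to A_0$. If $E$ is an $S_2$-torsionfree injective, then $L_1E$ is an $S_1$-torsionfree summand of $E$ by \eqref{split}. It is therefore an $S_0$-torsionfree injective, by (c). Since $L_1$ is left exact, (b) gives $L_1A_2\in\Mod V_0$. So $A_2\to L_1A_2$ is a reflection into $V_0$, and is isomorphic to $A_2\to A_0$. This proves the claim.

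By the universal property of reflections, a morphism $RM\to A$ is the same as a compatible triple of morphisms $M\to A_i$. Hence $R$ has the right adjoint $PA=A_1\times_{A_0}A_2$. Since $L_1$ preserves fiber products, the claim shows that it inverts $PA\to A_1$, which is thus a reflection into $V_1$. By symmetry $PA\to A_2$ is a reflection into $V_2$, and by composition $PA\to A_0$ is a reflection into $V_0$. In other words, the counit $RPA\to A$ is invertible. By the triangle identity, $R$ then inverts the unit $M\to PRM$. The kernel and cokernel of the unit therefore lie in $S_1\cap S_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gluing}]
\emph{Step 1: the bimodule.} By Lemma \ref{restrict}, applied to $\M_1$ and $\M_2$, the rule
\[(A_1\to A_0\leftarrow A_2)\longmapsto(F_1A_1\to F_0A_0\leftarrow F_2A_2)\]
is a functor $\D(X)\to\D(Y)$. The $G_i$ give a functor in the other direction. Apply the units and counits of the $\M_i$ term by term. The results are morphisms of diagrams, because these transformations are natural and agree on the middle term. The triangle identities hold because they hold in each term. So the two functors are adjoint on both sides. Lemma \ref{descent} turns them into a Frobenius $X,Y$-bimodule $\M=(F,G)$ with
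\begin{equation}\label{local}
L_iF\simeq F_iL_i,\qquad L_iG\simeq G_iL_i\qquad(i=1,2).
\end{equation}

\emph{Step 2: restrictions and faithfulness.} Since $F_i$ is faithful, \eqref{local} shows that $FM\in T_i$ if and only if $M\in S_i$. Thus $F^{-1}U_i=V_i$, and \eqref{local} says that $\M|_{U_i}\cong\M_i$. If $FM=0$, then $M\in S_1\cap S_2=0$, so the exact functor $F$ is faithful. The same argument applies to $G$.

\emph{Step 3: $\M$ is right localizing.} By (c), it is enough to show that $FG$ preserves $T(E)$ for every injective $Y$-module $E$. Split $E$ as in \eqref{split} with respect to $T_1$. The summand in $T_1$ is $T_2$-torsionfree, since $T_1\cap T_2=0$. Treating the summands separately, we may assume that $E\in\Mod U_i$ for $i=1$ or $2$. Then $E$ is also injective in $\Mod U_i$. If $N\in T(E)$, then $\Hom(L_iN,E)=0$. Since $\M_i$ is right localizing, we get
\[\Hom(FGN,E)\cong\Hom(L_iFGN,E)\cong\Hom(F_iG_iL_iN,E)=0.\]

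For the converse, replace $\M_i$ by $\M|_{U_i}$, with the adjunctions inherited from $\M$. On the overlap, both bimodules are then the restriction of $\M$ to the same full subcategories.
\end{proof}

\begin{remark}
The abstract of \cite{Pa} also announces a decomposition theorem \cite[Theorem 7.6]{Pa}. It would cover $Y$ by weakly open subspaces on each of which the number of indecomposable summands of $GE$ is the same for all indecomposable injectives $E$. This fails for the restriction of Example \ref{line} to the chart $\operatorname{Spec}k[w]$. The number is $1$ at the generic point and $2$ at $w=1$, and every nonempty weakly open subspace of the chart contains the generic point.
\end{remark}

\section{The action on indecomposable injectives}
In this section $\Mod X$ and $\Mod Y$ are locally noetherian, and $\M=(F,G)$ is right localizing. Each of $F$ and $G$ preserves noetherian modules, since its right adjoint preserves direct limits.

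We write $E(x)$, for $x\in\Inj(X)$, for the indecomposable injectives, and put $T_x=T(E(x))$. The sets $\{x:M\notin T_x\}$, with $M$ noetherian, form a basis of closed sets for $\Inj(X)$. The set $\Supp(F)$ consists of those $x$ for which $F$ kills no nonzero submodule of $E(x)$, and $\Supp(G)$ is defined likewise.

According to \cite[Theorem 5.9]{Pa}, there is a continuous surjection $f:\Supp(F)\to\Supp(G)$ such that $FE(x)$ is a \emph{finite} direct sum of copies of $E(f(x))$. The following is what we can prove.

\begin{prop}\label{map}
There is a continuous surjection $f:\Supp(F)\to\Supp(G)$ such that $E(f(x))$ is a summand of $FE(x)$ and $T(FE(x))=T_{f(x)}$. If every localizing subcategory of $\Mod Y$ is stable, then $FE(x)$ is a direct sum of copies of $E(f(x))$.
\end{prop}

\begin{proof}
Call $x$ and $y$ \emph{paired} if $E(y)$ is a summand of $FE(x)$ and $E(x)$ is a summand of $GE(y)$. In that case $x\in\Supp(F)$ and $y\in\Supp(G)$ by adjunction. Moreover
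\begin{equation}\label{chain}
T(FE(x))\subseteq T_y\subseteq T(FGE(y))\subseteq T(FE(x)),
\end{equation}
where the middle inclusion holds because $FG$ is self-adjoint and preserves $T_y$.

Let $x\in\Supp(F)$, and choose a nonzero noetherian $M\subseteq E(x)$. The injective envelope of $FM$ is a finite sum $\bigoplus E(y_j)$, and it is a summand of $FE(x)$. The kernel of the unit $M\to GFM$ is killed by $F$, so it is zero. Hence the uniform module $M$ embeds in some $GE(y_j)$, and $x$ is paired with $y_j$. By symmetry, every $y\in\Supp(G)$ is paired with some $x$.

Next we use the usual argument with monoform modules (cf.\ \cite{Ka}). Given $y$, the ascending chain condition provides a noetherian module $C\notin T_y$ whose proper quotients all lie in $T_y$. If $T_y\subseteq T_z$, then every nonzero morphism $C\to E(z)$ is monic. This applies in particular to $z=y$, so
\begin{equation}\label{separate}
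T_y\subseteq T_z\ \text{ and }\ C\notin T_z\quad\Longrightarrow\quad z=y.
\end{equation}
Thus $T_y$ determines $y$. By \eqref{chain}, each $x\in\Supp(F)$ is paired with exactly one point $f(x)$, and $f$ maps onto $\Supp(G)$. It is continuous because $N\notin T_{f(x)}$ if and only if $GN\notin T_x$.

Finally, assume stability. Let $E(z)$ be a summand of $FE(x)$, and let $y=f(x)$, so that $T_y\subseteq T_z$. If $C\in T_z$, then $T_z$ contains $E(y)$, hence $FGE(y)$, hence the summand $E(z)$ of the latter. This is absurd, so $z=y$ by \eqref{separate}.
\end{proof}

We do not know whether the last assertion holds without stability. The number of copies, however, can be infinite even with it. The construction below twists by a field endomorphism, a device familiar from the study of large injective envelopes \cite{RZ}. Its use of a Koszul complex was suggested by perverse coherent sheaves \cite{AB}.

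\begin{example}
Let $K=\Q(t_1,t_2,\dots)$, and let $\sigma:K\to K$ send $t_i$ to $t_{i+1}$. For a $K$-space $W$, write $W^\sigma$ for $W$ with $c\in K$ acting as $\sigma(c)$. Note that $K^\sigma$ has infinite dimension. Unadorned tensor products are over $\Q$.

\emph{A filtration.} The Lie algebra $\mathfrak{sl}_2$ generated by $u\partial_v$ and $v\partial_u$ acts on $\Omega=\Q u\oplus\Q v$ and on $A=\Q[u,v^{\pm1}]/\Q[u,v]$. Consider the equivariant complex
\[A\xrightarrow{a}\Omega\otimes A\xrightarrow{b}A,\qquad a(m)=u\otimes vm-v\otimes um,\quad b(\omega\otimes m)=\omega m.\]
On $A$, multiplication by $u$ is injective, and multiplication by $v$ is surjective with kernel $\Q[u]v^{-1}$. So $a$ is monic, $b$ is epic, and the middle homology is the line spanned by $v\otimes v^{-1}$. This line is killed by $u$, $v$ and $\mathfrak{sl}_2$.

Let $W$ be a free $U(\mathfrak{sl}_2)\otimes K$-module of countably infinite rank. Then so is $W^\sigma$, and by the tensor identity so is $A\otimes W^\sigma$ with its diagonal action. Fix an identification $W=A\otimes W^\sigma$. We obtain a complex $W\to\Omega\otimes W\to W$ whose only homology is $W^\sigma$, in the middle.

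Let $S=\bigoplus_{i\in\mathbb Z}W_i$ be a sum of copies of $W$, and identify the homology of the $i$th complex with $W_{i+1}^\sigma$. Then
\begin{equation}\label{filtration}
\Omega\otimes S\ \text{ has a filtration with slices }\ S,\ S^\sigma,\ S.
\end{equation}
Let $\mathfrak g$ be the free Lie algebra over $\Q$ on the following $K$-linear operators on $S$:
\begin{enumerate}
\item the elements of $\mathfrak{sl}_2$;
\item the shift $W_i\to W_{i+1}$;
\item for $n\in\mathbb Z$, $\omega\in\{u,v\}$ and $\tau\in\End_K(W^\sigma)$, the operator $\bigoplus\theta_i$, where $\theta_i=0$ for $i>n$, $\theta_n=\omega\otimes\tau$, and $\theta_i=1\otimes\theta_{i+1}$ for $i<n$.
\end{enumerate}
Let $\mathfrak g$ act on $\Omega$ through $\mathfrak{sl}_2$, with the generators (2) and (3) acting as zero. These generators commute with $u$ and $v$ on $S$, and $\theta_i$ induces $\theta_{i+1}$ on homology. Hence \eqref{filtration} is a filtration by $\mathfrak g$-modules, and each slice is isomorphic to $S$ as a $\mathfrak g$-module.

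\emph{The endomorphisms of $S$.} We claim that $\End_{\mathfrak g}(S)=K$. The components $\varphi_{ij}:W_j\to W_i$ of an endomorphism satisfy $\varphi_{ij}\theta_j=\theta_i\varphi_{ij}$. If $i>j$, we may take $\theta_j=v\otimes1$ and $\theta_i=0$. If $i<j$, we may take $\theta_i=u\otimes1$ and $\theta_j=0$. In both cases $\varphi_{ij}=0$. Because of the shift, all the $\varphi_{ii}$ equal a single map $\varphi$.

This map commutes with each $v\otimes\tau$ and with the surjection $v\otimes1$, hence with each $1\otimes\tau$. It is therefore of the form $\psi\otimes_K1$, for a $K$-linear endomorphism $\psi$ of $A\otimes K$ commuting with $u$, $v$ and $\mathfrak{sl}_2$. Now $\End_{K[u,v]}(A\otimes K)=K[u][[v]]$, and a series killed by $u\partial_v$ and $v\partial_u$ is constant. This proves the claim.

\emph{The bimodule.} We use a theorem of Ringel \cite[1.2]{Ri}: if an object $S$ of an abelian category has a division ring of endomorphisms, then the objects finitely filtered by copies of $S$ form an exact abelian subcategory whose only simple object is $S$. Let $\mathcal C$ be this subcategory of $\mathfrak g$-modules. Let $\Mod Y$ be its ind-completion, a locally finite Grothendieck category \cite[II.4]{Ga}.

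Since $\Omega$ is self-dual, the faithful functor $H=\Omega\otimes-$ is adjoint to itself. It preserves $\mathcal C$ by \eqref{filtration}, and it extends to $\Mod Y$ together with its unit and counit (cf.\ \cite[Proposition 3.3]{Za}). The only localizing subcategories of $\Mod Y$ are $0$ and $\Mod Y$, so $(H,H)$ is a right localizing Frobenius $Y,Y$-bimodule. The only indecomposable injective is the injective envelope $E$ of $S$, and it belongs to $\Supp(H)$.

The adjunction $\Hom(S,HE)\cong\Hom(\Omega\otimes S,E)$ is linear over $K=\End(S)$. By \eqref{filtration} and the injectivity of $E$, the right side has $\Hom(S^\sigma,E)\cong K^\sigma$ as a subquotient, so it has infinite dimension. Since $\Hom(S,E^m)$ has dimension $m$, the module $HE$ is not a finite direct sum of copies of $E$.\qed
\end{example}

\end{document}
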